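\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Curvature Decay via the Gauss Map]
{Curvature Decay of Area Decreasing Mean Curvature Flow via the Gauss Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Smoczyk, Tsui and Wang on the mean
curvature flow of area decreasing maps between flat Riemann surfaces. The
Bochner formula, applied separately to the two halves of the Gauss map, yields
an explicit decay estimate for the full second fundamental form. Long time
existence and convergence then follow from linear theory, without blow-up
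analysis, $\epsilon$-regularity or the \L ojasiewicz--Simon inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Sigma_1\to\Sigma_2$ be a smooth map between Riemann surfaces carrying
complete flat metrics, with $\Sigma_1$ compact. Its graph $\Sigma$ is a closed
surface in the flat four-manifold $M=\Sigma_1\times\Sigma_2$. We let $\Sigma_t$
be the mean curvature flow starting from $\Sigma$, and write $A$ and $H$ for
its second fundamental form and mean curvature vector. The map $f$ is
\emph{area decreasing} if the singular values $\lambda_1,\lambda_2$ of $df$
satisfy $\lambda_1\lambda_2<1$ everywhere, or equivalently if
\[
\alpha=\inf_{\Sigma}
\frac{2(1-\lambda_1^2\lambda_2^2)}{(1+\lambda_1^2)(1+\lambda_2^2)}>0 .
\]

For compact $\Sigma_2$, the preservation of this condition and the long time
existence of the flow go back to Wang \cite{wa1} and Tsui and Wang \cite{tw}.
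Their convergence results require positive curvature. The flat case was settled
by the following theorem, for which we give a simpler proof.

\begin{thm}[Smoczyk--Tsui--Wang \cite{stw}]\label{thm1}
Suppose $f:\Sigma_1\to\Sigma_2$ is a smooth area decreasing map from a compact
flat Riemann surface to a complete flat Riemann surface. Then the mean
curvature flow $\Sigma_t$ of its graph is smooth for all $t\ge0$, each
$\Sigma_t$ is the graph of an area decreasing map $f_t$, and
\[
t|H|^2\le\frac2\alpha .
\]
As $t\to\infty$, the surfaces $\Sigma_t$ converge smoothly to a totally
geodesic submanifold of $M$.
\end{thm}

In \cite{stw}, the bound on $H$ is derived from the evolution of a symmetric
two-tensor in frames adapted to $df$. Three further tools complete the proof.
Long time existence rests on the blow-up analysis of \cite{wa1,tw}, which uses
Huisken's monotonicity formula and White's regularity theorem. A uniform bound
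on $A$ comes from an $\epsilon$-regularity theorem, and convergence comes from
Simon's theorem \cite{si}. Savas-Halilaj and Smoczyk \cite{ss1} extended the
result to curved surfaces. They obtain the bound on $H$ more quickly from the
two K\"ahler angles, and they bound $A$ by contradiction, blowing up to a
complete minimal surface of parabolic type. Rescaling arguments also give
interior estimates for $A$ on entire graphs, with constants that are not
explicit \cite{lu,ss2}.\footnote{Qiu and Xin \cite{qx} state an interior
estimate in all dimensions, based on the test function $|A|^2e^{kv}$, where $v$
is the slope. We could not verify the choice of constants in the arXiv version:
$k$ is taken large in terms of an auxiliary $\varepsilon$, and then
$\varepsilon$ is taken small in terms of $k$. Compare Remark \ref{obstruction}.
That estimate is not used here.}

We replace these indirect arguments by one more application of the maximum
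principle, which proves the following.

\begin{thm}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, the second fundamental form of
$\Sigma_t$ satisfies
\[
t|A|^2\le\frac{128}{\alpha^4}.
\]
\end{thm}

\begin{rem}
An explicit bound for $t|A|^2$ is obtained in \cite[Theorem 2]{stw} when
$\Sigma$ is Lagrangian. Theorem \ref{thm2} removes that assumption.
\end{rem}

The new step is Lemma \ref{bochner}. The Gauss map of $\Sigma_t$ splits into
two sphere-valued maps $\gamma_\pm$, and we estimate $|\nabla\gamma_+|$ and
$|\nabla\gamma_-|$ one at a time, each against its own weight. The other
ingredients are known. Proposition \ref{gauss} is the case of surfaces in
$\R^4$ of Wang's theorem that the Gauss map evolves by the harmonic map heat
flow \cite{wa2}, and the resulting equations for the K\"ahler angles are in
\cite{cl,wa1}. For the bound on $H$ we use the test function of \cite{stw},
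factored as in \cite{ss1}. Subtracting a constant from a weight in order to
gain a strict inequality is a variant of a device used by Ecker and Huisken
\cite{eh2}. We prove all of these steps. The only analytic results we quote are
short time existence and uniqueness, the scalar maximum principle, and the
linear Schauder estimate.

Section 2 isolates the comparison argument behind the codimension one estimate
of \cite{eh1}. Section 3 derives the differential inequalities in codimension
two, and Section 4 proves the theorems.

\section{The comparison argument of Ecker and Huisken}

Throughout, $L=\frac{d}{dt}-\Delta$ is the heat operator of the induced metric
along a mean curvature flow. On a graphical hypersurface, the vertical
component $w>0$ of the unit normal satisfies $Lw=|A|^2w$, while
$L|A|\le|A|^3$. Ecker and Huisken \cite{eh1} bound the curvature by comparing
$|A|$ with $w$. We shall make two comparisons of this kind.

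For the first we use the linear maximum principle: on a closed manifold, if
$L\psi\le b\psi$ with $b$ continuous and $\psi\le0$ at $t=0$, then $\psi\le0$
at all later times. For the second we use part (c) of the next lemma.

\begin{lem}\label{calculus}
Let $p$ and $q$ be smooth and positive near $(x_0,t_0)$.
\begin{enumerate}
\item[(a)] $2pLp=L(p^2)+2|\nabla p|^2$.
\item[(b)] If $0\le\theta\le1$ and $w=p^\theta q^{1-\theta}$, then
\[
\frac{Lw}{w}\ge\theta\,\frac{Lp}{p}+(1-\theta)\,\frac{Lq}{q}.
\]
\item[(c)] If $t_0>0$ and the restriction of $p/q$ to $\{t\le t_0\}$ has a
local maximum at $(x_0,t_0)$, then $Lp/p\ge Lq/q$ at this point.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the product rule. Since $Lw/w=L\ln w-|\nabla\ln w|^2$, part (b)
follows from the convexity of $|\cdot|^2$. In (c), let $m$ be the maximum
value. Then $p-mq$ also has a maximum at $(x_0,t_0)$, so $Lp\ge mLq$ there.
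Divide by $p=mq$.
\end{proof}

\begin{rem}\label{obstruction}
In codimension two the standard inequality for the second fundamental form is
$L|A|\le\frac32|A|^3$, and no weight depending only on the tangent plane can
match it on all area decreasing graphs. Indeed, on a cylinder over a graphical
curve with tangent angle $\vartheta\in(-\frac\pi2,\frac\pi2)$ we have
$L\vartheta=0$ and $|\nabla\vartheta|=|A|$. A weight $w(\vartheta)>0$ with
$Lw\ge\frac32|A|^2w$ would satisfy $w''\le-\frac32w$, which is impossible on an
interval longer than $\pi\sqrt{2/3}$. This is the reason for splitting $|A|^2$
into two parts.
\end{rem}

\section{Estimates in codimension two}

In this section $F:\Sigma\times[0,T)\to M$ is any mean curvature flow,
$\frac{d}{dt}F=H$, of an oriented surface in a quotient $M$ of $\R^4$ by
translations. We identify the tangent spaces of $M$ with $\R^4$ and let
$\nabla$, $\Delta$ and $L$ act componentwise on vector-valued functions. The
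normal connection is $\nabla^\perp$. We use a local oriented orthonormal
tangent frame $e_1,e_2$, and put $A_{ij}=A(e_i,e_j)$ and
$A^H_{ij}=\la H,A_{ij}\ra$. The induced metric $g$ and its Gauss curvature $K$
satisfy
\begin{equation}\label{metric}
\frac{d}{dt}g=-2A^H,\qquad 2K=|H|^2-|A|^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $|A^H|\le|H||A|$ and $|H|^2\le2|A|^2$.

The Gauss map is $\gamma=e_1\wedge e_2\in\Lambda^2\R^4$. The Hodge star $*$ is
an isometric involution of $\Lambda^2\R^4$, and $*\gamma$ is the unit bivector
of the normal plane. Define
\[
\gamma_\pm=\frac{\gamma\pm*\gamma}{\sqrt2},\qquad E_\pm=|\nabla\gamma_\pm|^2 .
\]
Since $*\gamma$ is orthogonal to $\gamma$, we have $|\gamma_\pm|=1$.

\begin{pro}\label{gauss}
Along the flow,
\[
L\gamma_\pm=E_\pm\gamma_\pm\qquad\text{and}\qquad E_++E_-=2|A|^2 .
\]
\end{pro}

\begin{proof}
Only the normal parts of the derivatives of $e_1$ and $e_2$ contribute to a
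derivative of $e_1\wedge e_2$. Hence
\[
\nabla_k\gamma=A_{k1}\wedge e_2+e_1\wedge A_{k2},\qquad
\frac{d}{dt}\gamma=\nabla_1^\perp H\wedge e_2+e_1\wedge\nabla_2^\perp H .
\]
Choose the frame to be parallel in $T\Sigma$ at a given point. At that point
the $\R^4$-valued functions $e_i$ and $A_{ki}$ satisfy $\nabla_ke_i=A_{ki}$
and, by the Codazzi equation,
\[
\sum_k\nabla_kA_{ki}=\nabla_i^\perp H-\sum_{k,j}\la A_{ki},A_{kj}\ra e_j .
\]
Differentiating $\nabla_k\gamma$ once more, we find
\[
L\gamma=|A|^2\gamma-2\sum_kA_{k1}\wedge A_{k2}.
\]
The normal space has dimension two, so this reads
$L\gamma=|A|^2\gamma+\kappa\,{*\gamma}$ for some function $\kappa$. As $*$
commutes with $L$, we get $L\gamma_\pm=(|A|^2\pm\kappa)\gamma_\pm$. Finally,
$0=\frac12L|\gamma_\pm|^2=\la L\gamma_\pm,\gamma_\pm\ra-E_\pm$ shows that
$|A|^2\pm\kappa=E_\pm$.
\end{proof}

\begin{lem}\label{mean}
The function $h=\sqrt{1+t|H|^2}$ satisfies $Lh\le|A|^2h$.
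\end{lem}

\begin{proof}
Differentiate $H=g^{ij}(\partial_i\partial_jF-\Gamma^k_{ij}\partial_kF)$ in
$t$. By \eqref{metric}, the normal part of $LH$ is
$2\sum_{i,j}A^H_{ij}A_{ij}$. Since $|\nabla H|^2=|\nabla^\perp H|^2+|A^H|^2$,
we recover the standard equation
\[
L|H|^2=2|A^H|^2-2|\nabla^\perp H|^2 .
\]
Moreover $h\nabla h=t\la H,\nabla^\perp H\ra$, so
$|\nabla h|^2\le t|\nabla^\perp H|^2$. Lemma \ref{calculus}(a) now gives
\[
2hLh\le|H|^2+2t|A^H|^2\le2|A|^2(1+t|H|^2)=2|A|^2h^2 .\qedhere
\]
\end{proof}

By Proposition \ref{gauss}, the coefficient $|A|^2$ in Lemma \ref{mean} is the
average of $E_+$ and $E_-$. The next lemma shows that the corresponding
coefficient for $\sqrt{E_\pm}$ is again a convex combination of $E_+$ and
$E_-$, up to an error controlled by $H$.

\begin{lem}\label{bochner}
Wherever $E_\pm>0$,
\[
\frac{L\sqrt{E_\pm}}{\sqrt{E_\pm}}\le
\frac34E_\pm+\frac14E_\mp+\frac{|H|^2|A|^2}{4E_\pm}.
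\]
\end{lem}

\begin{proof}
Fix a sign and write $\eta=\gamma_\pm$ and $E=E_\pm$. Consider the symmetric
two-tensors
\[
P_{ij}=\la\nabla_i\eta,\nabla_j\eta\ra,\qquad B=A^H-Kg .
\]
Then $\tr P=E$, and $\tr B=|A|^2$ by \eqref{metric}. The Bochner formula for
the components of $\eta$, together with $\frac{d}{dt}g=-2A^H$, gives
\[
\tfrac12LE=\la\nabla L\eta,\nabla\eta\ra-|\nabla^2\eta|^2+\la B,P\ra .
\]
The first term on the right equals $E^2$, because $L\eta=E\eta$ and $|\eta|=1$.
Differentiating $\la\nabla_j\eta,\eta\ra=0$ shows that
$\nabla_i\nabla_j\eta=-P_{ij}\eta+Q_{ij}$ with $Q_{ij}$ orthogonal to $\eta$.
Thus $|\nabla^2\eta|^2=|P|^2+|Q|^2$. Also
$\sqrt E\,\nabla_i\sqrt E=\sum_j\la Q_{ij},\nabla_j\eta\ra$, so
$|\nabla\sqrt E|\le|Q|$. By Lemma \ref{calculus}(a),
\[
\sqrt E\,L\sqrt E\le E^2+\la B-P,P\ra .
\]
Let $B^\circ$ and $P^\circ$ denote the trace-free parts. Completing the square,
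\begin{align*}
\la B-P,P\ra
&=\tfrac12(|A|^2-E)E+\la B^\circ-P^\circ,P^\circ\ra\\
&\le\tfrac12(|A|^2-E)E+\tfrac14|B^\circ|^2 .
\end{align*}
Since $B^\circ$ is also the trace-free part of $A^H$, we have
$|B^\circ|\le|H||A|$. Therefore
\[
\sqrt E\,L\sqrt E\le\tfrac12(E+|A|^2)E+\tfrac14|H|^2|A|^2 .
\]
Divide by $E$ and use $|A|^2=\frac12(E_++E_-)$ in the first term.
\end{proof}

\section{Proof of the Theorems}

An orientation preserving isometry of $\R^2$ without fixed points is a
translation. Hence $\Sigma_i=\R^2/\Lambda_i$ for discrete groups of
translations $\Lambda_i$, and $\Lambda_1$ is a lattice. Lift $f$ to
$\tilde f:\R^2\to\R^2$. For $z\in\Lambda_1$, the difference
$\tilde f(x+z)-\tilde f(x)\in\Lambda_2$ is independent of $x$ and additive in
$z$. Thus $\tilde f=\ell+\varphi_0$, where $\ell$ is linear,
$\ell(\Lambda_1)\subset\Lambda_2$, and $\varphi_0$ is $\Lambda_1$-periodic.

Let $D$ denote Euclidean differentiation in $x$. For
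$\varphi=(\varphi^1,\varphi^2):\Sigma_1\times[0,T)\to\R^2$, consider the system
\begin{equation}\label{system}
\partial_t\varphi=g^{ij}D_iD_j\varphi,\qquad
(g_{ij})=I+(\ell+D\varphi)^T(\ell+D\varphi),
\end{equation}
with initial value $\varphi_0$. A quasilinear strongly parabolic system on a
closed manifold with smooth initial data has a unique smooth solution for a
short time \cite[Chapter 15]{ta}. Let $[0,T)$ be the maximal interval of
existence, and let $f_t:\Sigma_1\to\Sigma_2$ be the map induced by
$\ell+\varphi(\cdot,t)$.

For $X(x,t)=(x,f_t(x))$, equation \eqref{system} gives
$(\partial_tX)^\perp=(g^{ij}D_iD_jX)^\perp=H$. Composing $X$ with the
diffeomorphisms of $\Sigma_1$ generated by $-(\partial_tX)^\top$ produces a
solution $F$ of $\frac{d}{dt}F=H$. So the graphs of the maps $f_t$ form the
unique mean curvature flow $\Sigma_t$ of $\Sigma$, and Section 3 applies to
them. We first prove both decay estimates on $[0,T)$, and then show that
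$T=\infty$.

\subsection{The decay estimates}

Let $\epsilon_1,\dots,\epsilon_4$ be the standard basis of $\R^4$. The cosines
of the two K\"ahler angles of $\Sigma_t$ are
\[
u_\pm=\sqrt2\,\la\gamma_\pm,\epsilon_1\wedge\epsilon_2\ra
=\la\gamma,\epsilon_1\wedge\epsilon_2\pm\epsilon_3\wedge\epsilon_4\ra
=\frac{1\pm\det df_t}{\sqrt{(1+\lambda_1^2)(1+\lambda_2^2)}},
\]
where $\lambda_1,\lambda_2$ now refer to $df_t$. Since
$|\det df_t|=\lambda_1\lambda_2$, we have
\begin{equation}\label{product}
u_\pm\le1,\qquad
u_+u_-=\frac{1-\lambda_1^2\lambda_2^2}{(1+\lambda_1^2)(1+\lambda_2^2)},
\end{equation}
and $f_t$ is area decreasing exactly when $u_+$ and $u_-$ are both positive.
Proposition \ref{gauss} gives
\begin{equation}\label{angles}
Lu_\pm=E_\pm u_\pm .
\end{equation}
By the maximum principle $u_\pm\ge0$. Then $Lu_\pm\ge0$, so $u_\pm$ stays above
its positive initial minimum. Hence every $f_t$ is area decreasing.

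\medskip\noindent\emph{The mean curvature.}
Put $w=\sqrt{u_+u_-}$. By \eqref{angles} and Lemma \ref{calculus}(b),
\[
Lw\ge\tfrac12(E_++E_-)w=|A|^2w .
\]
In view of Lemma \ref{mean}, the function $\psi=h-\sqrt{2/\alpha}\,w$ satisfies
$L\psi\le|A|^2\psi$. At $t=0$ we have $\psi\le0$, by \eqref{product} and the
definition of $\alpha$. Therefore $\psi\le0$ on $[0,T)$, and so
\begin{equation}\label{Hbound}
1+t|H|^2\le\frac2\alpha\,u_+u_-\le\frac2\alpha .
\end{equation}

\medskip\noindent\emph{The second fundamental form.}
Set $c=\alpha/4$. By \eqref{product} and \eqref{Hbound},
$1\ge u_\pm\ge u_+u_-\ge2c$. Define
\[
p=\sqrt{tE_+},\qquad q=(u_+-c)^{3/4}(u_--c)^{1/4},\qquad
V=\tfrac34E_++\tfrac14E_- ,
\]
so that $c\le q\le1$. Since $u_\pm-c\le1$, equation \eqref{angles} implies
\[
L(u_\pm-c)=E_\pm u_\pm\ge(1+c)E_\pm(u_\pm-c),
\]
and Lemma \ref{calculus}(b) yields
\begin{equation}\label{super}
\frac{Lq}{q}\ge(1+c)V .
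\end{equation}
On the other hand $2V=E_++|A|^2$, so both $E_+$ and $|A|^2$ are at most $2V$.
Wherever $p>0$, Lemma \ref{bochner} and \eqref{Hbound} give
\begin{equation}\label{sub}
\begin{split}
\frac{Lp}{p}&\le V+\frac{2E_++t|H|^2|A|^2}{4tE_+}\\
&\le\Big(1+\frac{1+t|H|^2}{p^2}\Big)V
\le\Big(1+\frac{2}{\alpha p^2}\Big)V .
\end{split}
\end{equation}

Fix $T'<T$, and consider a point where the continuous function $p/q$ attains
its maximum over $\Sigma\times[0,T']$. If this maximum is positive, then $t>0$
and $V>0$ at that point, and $p$ is smooth nearby. Lemma \ref{calculus}(c),
\eqref{super} and \eqref{sub} show that $p^2\le2/(\alpha c)$ there. Since
$c\le q\le1$, it follows that everywhere on $\Sigma\times[0,T']$
\[
tE_+\le\max\frac{p^2}{q^2}\le\frac{2}{\alpha c^3}=\frac{128}{\alpha^4}.
\]
This also holds if the maximum is zero. Exchanging the signs gives the same
bound for $tE_-$. As $T'$ was arbitrary,
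\begin{equation}\label{Abound}
t|A|^2=\frac t2(E_++E_-)\le\frac{128}{\alpha^4}\qquad\text{on }[0,T).
\end{equation}

\subsection{Long time existence and convergence}

We translate these estimates into bounds for $\varphi$. By \eqref{product} and
\eqref{Hbound},
\[
1+|df_t|^2\le(1+\lambda_1^2)(1+\lambda_2^2)\le\frac1{u_+u_-}\le\frac2\alpha .
\]
So $D\varphi$ is bounded and \eqref{system} is uniformly parabolic. For
$a=1,2$, the vector $\nu^a=\epsilon_{2+a}-\sum_iD_if_t^a\,\epsilon_i$ is normal
to $\Sigma_t$, and therefore
\[
D_iD_j\varphi^a=\la D_iD_jX,\nu^a\ra=\la A(D_iX,D_jX),\nu^a\ra .
\]
The vectors $D_iX$ and $\nu^a$ have length at most $\sqrt{2/\alpha}$. From
\eqref{Abound} and \eqref{system} we obtain
\begin{equation}\label{C2}
|D^2\varphi|+|\partial_t\varphi|\le C(\alpha)\,t^{-1/2}.
\end{equation}
Furthermore, each $\varphi^a$ solves the scalar linear equation
$\partial_t\varphi^a=g^{ij}D_iD_j\varphi^a$. By the maximum principle, the
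compact intervals
\[
J^a(t)=\big[\min\varphi^a(\cdot,t),\ \max\varphi^a(\cdot,t)\big]
\]
are nested: $J^a(t)\subset J^a(s)$ for $s\le t$. In particular, $\varphi$ is
bounded.

Higher derivatives are controlled by the interior Schauder estimate
\cite[Chapter 8]{kr}, which we use in the following form. Fix $0<\mu<1$, and
call a function \emph{H\"older} on a set if its parabolic $C^{\mu,\mu/2}$ norm
on that set is finite.

\begin{quote}
Let $k\ge0$ and $t_0<t_1<T\le\infty$. Let $\psi$ be a bounded smooth solution
of a uniformly parabolic scalar equation $\partial_t\psi=a^{ij}D_iD_j\psi$ on
$\R^2\times(t_0,T)$. If the spatial derivatives of $a^{ij}$ of orders
$0,\dots,k$ are H\"older on this set, then those of $\psi$ of orders
$0,\dots,k+2$ are H\"older on $\R^2\times(t_1,T)$.
\end{quote}

Fix $t_0\in(0,T)$. By \eqref{C2}, $D\varphi$ is uniformly Lipschitz in $x$ for
$t\ge t_0$. Taylor's formula gives the inequality
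$\sup|D\psi|^2\le4\sup|\psi|\,\sup|D^2\psi|$ for functions on $\R^2$. Applying
it to $\psi=\varphi^a(\cdot,t)-\varphi^a(\cdot,s)$ and using \eqref{C2}, we get
\[
|D\varphi(x,t)-D\varphi(x,s)|\le C(\alpha,t_0)\,|t-s|^{1/2},
\qquad s,t\in[t_0,T).
\]
Thus $D\varphi$ is H\"older on $\R^2\times(t_0,T)$. The coefficients $g^{ij}$
are smooth functions of $D\varphi$, so the Schauder estimate applies to each
$\varphi^a$ with $k=0$, and then inductively with every $k$. Consequently, for
each $t_1\in(0,T)$, every spatial derivative of $\varphi$ is bounded on
$\Sigma_1\times[t_1,T)$. By \eqref{system}, the same holds for all mixed
derivatives.

If $T$ were finite, $\varphi$ would extend smoothly to $t=T$, and short time
existence would continue it further. Hence $T=\infty$. The estimates
\eqref{Hbound} and \eqref{Abound} therefore hold for all time. This proves
Theorem \ref{thm2} and all of Theorem \ref{thm1} except convergence.

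At a maximum point of $\varphi^a(\cdot,t)$ we have $D\varphi^a=0$. By Taylor's
formula and \eqref{C2}, the length of $J^a(t)$ is at most
$C(\alpha)\operatorname{diam}(\Sigma_1)^2\,t^{-1/2}$. Being nested, these
intervals shrink to a single point $y^a$. Thus $\varphi(\cdot,t)$ converges
uniformly to the constant $y=(y^1,y^2)$. All its derivatives are bounded for
$t\ge1$, so the convergence holds in $C^\infty$ by the Arzel\`a--Ascoli
theorem. Therefore $f_t$ converges smoothly to the map induced by the affine
map $\ell+y$, whose graph is totally geodesic. This completes the proof of
Theorem \ref{thm1}. \qed

\end{document}
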